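\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Cook's theorem on sparse discrete spherical averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of Cook's theorem that the discrete spherical maximal operator along the squared radii $(2^l)!$ is bounded on $\ell^p(\Z^n)$ for all $p>1$ when $n\geq5$. The proof rests on a covering argument and two classical upper bounds for exponential sums. It uses no asymptotic formula for the Fourier transform of the sphere, no transference from $\R^n$, and no Euclidean spherical maximal theorem.
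\end{abstract}

\maketitle

\section{Introduction}

For an integer $\la\geq1$ and a function $f:\Z^n\to\C$ put
\[
A_\la f(y)=\frac{1}{r(\la)}\sum_{|x|^2=\la}f(y-x),\qquad r(\la)=\#\{x\in\Z^n:|x|^2=\la\}.
\]
Magyar, Stein and Wainger \cite{MSW} proved that for $n\geq5$ the supremum of these averages over all $\la$ is bounded on $\ell^p(\Z^n)$ exactly when $p>n/(n-2)$.

Over $\R^n$, restricting the radii to a lacunary sequence gives boundedness for every $p>1$ \cite{Cal,CW}. The discrete version of this question was taken up by Hughes \cite{Hughes}, and examples of Zienkiewicz show that lacunarity alone is not enough (see \cite{CH}). Cook \cite{Cook} found a sequence for which the full range does hold. Let $\la_l=(2^l)!$ and $A_*f=\sup_{l\geq1}|A_{\la_l}f|$.

\begin{thm}[Cook]\label{thm1}
Let $n\geq5$. Then $A_*$ is bounded on $\ell^p(\Z^n)$ for every $p>1$.
\end{thm}

Kesler, Lacey and Mena \cite{KLM} streamlined Cook's argument and extended it to other factorial sequences. Sparse, variational and endpoint refinements followed in \cite{BCSS}, \cite{BSS} and \cite{LLLS}. The proofs in \cite{Cook,KLM,BSS,LLLS} pass through the approximation formula of \cite{MSW} for the multiplier of $A_\la$, the sampling principle of the same paper, and an inequality for Euclidean spherical means.

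The proof below needs none of these. We compare the sphere with an average of nearby \emph{discrete} spheres, so there is no main term to evaluate on the major arcs and an upper bound for the theta function suffices. This average is positive, and it is dominated pointwise by translates of one measure carried by a cube. The radii are so far apart that a Vitali argument handles the translations. That argument is the only maximal estimate in the proof, and the Fourier transform is applied only to single convolution operators.

Several of the ideas come from earlier work. Telescoping over factorial moduli and splitting off an arithmetic factor are taken from \cite{Cook}, which builds on \cite[Section 7]{Bou} and \cite{MSW}. Kernels that are a thickened sphere times an arithmetic weight occur in \cite{Ion,Hughes,KLM}. Lemma \ref{cover} is a simple case of the covering arguments of Nagel and Stein \cite{NS} and of Bellow, Jones and Rosenblatt \cite{BJR}, and Lemma \ref{sums} is classical. Closest in spirit is the paper of Lyall, Magyar, Newman and Woolfitt \cite{LMNW}, which avoids asymptotics and transference in proving the $\ell^2$ bound for the full maximal operator.

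We record what is needed about the sequence. Put $N_l=2^{l-1}$ and $Q_l=N_l!$, so that $Q_l$ is divisible by every $q\leq N_l$. Since $\la_l=Q_{l+1}=\binom{2N_l}{N_l}Q_l^2$, we have
\begin{equation}\label{seq}
Q_l\mid Q_{l+1},\qquad Q_l\mid\la_l,\qquad N_lQ_l^2\leq\la_l\leq Q_{l+1}^2,\qquad \sum_lN_l^{-\delta}<\infty\ \text{ for all }\delta>0.
\end{equation}
No other property is used.

\section{Outline}

We write $e(z)=e^{2\pi iz}$ and $\widehat f(\xi)=\sum_xf(x)e(x\cdot\xi)$. The set of reduced residues modulo $q$ is $U_q$, with $U_1=\{0\}$. A cube $[0,Q)^n$ means the set of its lattice points. Implied constants may depend on $n$, $p$ and the sequence, but on nothing else. When $l$ is fixed we abbreviate $\la=\la_l$, $Q=Q_l$, $N=N_l$ and $R=\la^{1/2}$.

Define weighted spheres, and their average, by
\[
\sigma_{l,h}(x)=R^{2-n}e^{-\pi|x|^2/\la}\,\one_{\{|x|^2=\la+hQ\}},\qquad K_l=\frac{1}{\lceil R\rceil}\sum_{0\leq h<R}\sigma_{l,h}.
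\]
The classical bound\footnote{By Jacobi's theorem an odd number $m$ is a sum of four squares in at least $8m$ ways, and there are $\gtrsim\la^{(n-4)/2}$ points $x'\in\Z^{n-4}$ for which $\la-|x'|^2$ is odd and at least $\la/2$.} $r(\la)\gtrsim R^{n-2}$ gives $|A_{\la_l}f|\lesssim\sigma_{l,0}*|f|$.

The points in the support of $K_l$ lie in a shell of thickness about $Q$ and satisfy $Q\mid|x|^2$. To describe the first condition, let $s_l$ be the uniform probability measure on
\[
Y_l=\{y\in Q\Z^n:\ \bigl||y|-R\bigr|\leq nQ\}.
\]
To describe the second, let
\[
w_l(x)=Q_l\,\one_{\{Q_l\text{ divides }|x|^2\}},\qquad \mu_l=Q_l^{-n}\,w_l\,\one_{[0,Q_l)^n}.
\]

We now decompose $\mu_l$. Put $w_0=0$, $N_0=1$ and
\[
\nu_j=Q_j^{-n}(w_j-w_{j-1})\one_{[0,Q_j)^n}.
\]
For $1\leq j\leq l$ let $u_{j,l}$ be the uniform probability measure on $Q_j\Z^n\cap[0,Q_l)^n$. The function $w_j-w_{j-1}$ has period $Q_j$ in each variable, so $u_{j,l}*\nu_j=Q_l^{-n}(w_j-w_{j-1})\one_{[0,Q_l)^n}$. Summing in $j$ gives the exact identity
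\begin{equation}\label{tele}
\mu_l=\sum_{j=1}^lu_{j,l}*\nu_j.
\end{equation}

In Section 3 we prove
\begin{gather}
K_l\lesssim s_l*\mu_l\quad\text{pointwise},\label{dom}\\
\Bigl\|\sup_{l\geq j}|s_l*u_{j,l}*f|\Bigr\|_{\ell^p}\lesssim\|f\|_{\ell^p}\quad\text{for }p>1,\text{ uniformly in }j,\label{max}
\end{gather}
and in Section 4 we prove
\begin{align}
\|\sigma_{l,0}-K_l\|_{\ell^1}&\lesssim1,&\|\widehat\sigma_{l,0}-\widehat K_l\|_\infty&\lesssim N_l^{-1/2},\label{sph}\\
\|\nu_j\|_{\ell^1}&\lesssim1,&\|\widehat\nu_j\|_\infty&\lesssim N_{j-1}^{-1/4}.\label{nu}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm1}, given these estimates]
The case $p=\infty$ is trivial, so let $1<p<\infty$ and $f\geq0$. By \eqref{dom} and \eqref{tele},
\[
A_*f\lesssim\sum_{l\geq1}|(\sigma_{l,0}-K_l)*f|+\sum_{j\geq1}\sup_{l\geq j}|s_l*u_{j,l}*(\nu_j*f)|.
\]
The bounds \eqref{sph} and \eqref{nu} control convolution with $\sigma_{l,0}-K_l$ and with $\nu_j$ on $\ell^1$, $\ell^\infty$ and $\ell^2$. By the Riesz--Thorin theorem these operators have norms $O(N_l^{-\delta})$ and $O(N_{j-1}^{-\delta})$ on $\ell^p$, for some $\delta=\delta(p)>0$. Together with \eqref{max} and \eqref{seq} this gives
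\[
\|A_*f\|_{\ell^p}\lesssim\Bigl(\sum_{l\geq1}N_l^{-\delta}+\sum_{j\geq1}N_{j-1}^{-\delta}\Bigr)\|f\|_{\ell^p}\lesssim\|f\|_{\ell^p}.\qedhere
\]
\end{proof}

\section{Pointwise and weak $\ell^1$-estimates}

\begin{proof}[Proof of \eqref{dom}]
Suppose $K_l(x)\neq0$. Then $K_l(x)\leq R^{1-n}$, $R\leq|x|\leq R+Q/2$, and $Q$ divides $|x|^2$ because it divides $\la$. Write $x=y+b$ with $y\in Q\Z^n$ and $b\in[0,Q)^n$. Then $y\in Y_l$ and $Q\mid|b|^2$, so
\[
s_l*\mu_l(x)=Q^{1-n}/\#Y_l.
\]
The set $Q^{-1}Y_l$ consists of the lattice points within distance $n$ of a sphere of radius $R/Q\geq1$. Comparing volumes gives $\#Y_l\lesssim(R/Q)^{n-1}$, and hence $s_l*\mu_l(x)\gtrsim R^{1-n}$.
\end{proof}

The next lemma says that averages over cubes may be translated freely, as long as each translation is at most comparable to the size of the next cube.

\begin{lemma}\label{cover}
Let $1\leq L_1\leq L_2\leq\cdots$ be integers, let $u_l$ be the uniform probability measure on $[0,L_l)^n$, and let $\rho_l$ be any probability measure on $\{y\in\Z^n:|y|\leq(n+1)L_{l+1}\}$. Then for $p>1$
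\[
\Bigl\|\sup_l|\rho_l*u_l*f|\Bigr\|_{\ell^p}\leq C_{n,p}\|f\|_{\ell^p}.
\]
\end{lemma}

\begin{proof}
We may take $f\geq0$ and, by monotone convergence, keep only finitely many $l$. If the $y_l$ are independent random points with laws $\rho_l$, then
\[
\sup_l\rho_l*u_l*f\leq\mathbb{E}\,Mf,\qquad\text{where }Mf(x)=\sup_l\,(u_l*f)(x-y_l).
\]
By Minkowski's inequality it is enough to bound $M$ uniformly in the choice of the $y_l$. Since $M$ is bounded on $\ell^\infty$, the Marcinkiewicz theorem reduces this to showing that, for $f\in\ell^1$ and $t>0$, the finite set $E=\{Mf>t\}$ has $O(\|f\|_{\ell^1}/t)$ points.

For each $x\in E$ choose $l(x)$ so that $f$ has mean greater than $t$ on the cube
\[
I_x=x-y_{l(x)}-[0,L_{l(x)})^n.
\]
Run through $E$ in order of non-increasing $l(x)$, and select a point whenever its cube is disjoint from the cubes of the points already selected. Disjointness gives $\sum_{z\text{ selected}}L_{l(z)}^n\leq\|f\|_{\ell^1}/t$.

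For each $x\in E$ there is a selected $z$ with $l(z)\geq l(x)$ and $I_x\cap I_z\neq\emptyset$, and then
\[
|(x-y_{l(x)})-(z-y_{l(z)})|\leq\sqrt n\,L_{l(z)}.
\]
If $l(x)=l(z)$, the translations cancel and $x$ lies within $O(L_{l(z)})$ of $z$. If $l(x)<l(z)$, then $|y_{l(x)}|\leq(n+1)L_{l(z)}$ and $x$ lies within $O(L_{l(z)})$ of $z-y_{l(z)}$. Thus $E$ is covered by two balls of radius $O(L_{l(z)})$ for each selected $z$, and the bound follows.
\end{proof}

\begin{proof}[Proof of \eqref{max}]
For $l\geq j$ both $s_l$ and $u_{j,l}$ are supported in $Q_j\Z^n$, so the maximal operator acts separately on each coset of $Q_j\Z^n$. Every $y\in Y_l$ has $|y|\leq(n+1)\la_l^{1/2}\leq(n+1)Q_{l+1}$. Identify each coset with $\Z^n$, apply Lemma \ref{cover} with $L_l=Q_l/Q_j$ for $l\geq j$, and sum the $p$-th powers over the cosets.
\end{proof}

\section{$\ell^2$-estimates}

Both Fourier bounds come from one-dimensional sums. Put
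\[
\theta(t,\eta)=\sum_{m\in\Z}e^{-\pi m^2/\la}e(tm^2+m\eta).
\]

\begin{lemma}\label{sums}
Let $a\in U_q$ and $\eta\in\R$.
\begin{enumerate}
\item[(i)] If $q\leq Q$, then $\bigl|Q^{-1}\sum_{0\leq m<Q}e(am^2/q+m\eta)\bigr|\lesssim q^{-1/2}\log2q$.
\item[(ii)] If $q\leq R$ and $|\beta|\leq1/(qR)$, then $|\theta(a/q+\beta,\eta)|\lesssim R\,q^{-1/2}(1+\la|\beta|)^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $e(am^2/q)=\sum_{b=1}^qG(b)e(bm/q)$. The coefficients are normalized Gauss sums, and squaring gives $|G(b)|^2\leq q^{-1}\#\{h\bmod q:q\mid2ah\}\leq2/q$. So for every $\phi\in\ell^1(\Z)$
\[
\Bigl|\sum_m\phi(m)e(am^2/q+m\eta)\Bigr|\leq(2/q)^{1/2}\sum_{b=1}^q|\widehat\phi(\eta+b/q)|.
\]

For (i) take $\phi=Q^{-1}\one_{[0,Q)}$. Then $|\widehat\phi(\xi)|\leq\min\{1,(q\operatorname{dist}(\xi,\Z))^{-1}\}$, and the sum over $b$ is $O(\log2q)$.

For (ii) take $\phi(m)=e^{-\pi zm^2}$ with $z=1/\la-2i\beta$. Poisson summation gives $\widehat\phi(\xi)=z^{-1/2}\sum_{k\in\Z}e^{-\pi(\xi+k)^2/z}$. The hypotheses imply $\operatorname{Re}(1/z)=\la/(1+4\la^2\beta^2)\geq q^2/5$, so the sum over $b$ is at most
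\[
|z|^{-1/2}\sum_{k\in\Z}e^{-\pi(q\eta+k)^2/5}\lesssim|z|^{-1/2}\lesssim R(1+\la|\beta|)^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{sph}]
By orthogonality,
\[
\widehat\sigma_{l,h}(\xi)=R^{2-n}\int_0^1e(-(\la+hQ)t)\prod_{i=1}^n\theta(t,\xi_i)\,dt.
\]
By Dirichlet's theorem the arcs $|t-a/q|\leq1/(qR)$, with $q\leq R$ and $a\in U_q$, cover $\R/\Z$. Apply Lemma \ref{sums}(ii) on each arc and substitute $t=a/q+v/\la$. For any continuous function $g$ on $\R/\Z$ this gives
\begin{equation}\label{arcs}
R^{2-n}\int_0^1|g(t)|\prod_{i=1}^n|\theta(t,\xi_i)|\,dt\lesssim\sum_{q\geq1}\sum_{a\in U_q}q^{-n/2}\int_\R\frac{|g(a/q+v/\la)|}{(1+|v|)^{n/2}}\,dv.
\end{equation}
Taking $g=1$ shows that $\|\sigma_{l,h}\|_{\ell^1}=\widehat\sigma_{l,h}(0)\lesssim1$, which proves the first bound.

For the second take $g(t)=1-e(-hQt)$ with $0\leq h<R$. If $q\leq N$, then $q\mid Q$, and therefore
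\[
|g(a/q+v/\la)|\leq2\pi hQ|v|/\la\leq2\pi N^{-1/2}|v|
\]
by \eqref{seq}. If $q>N$ we use $|g|\leq2$. Since $n\geq5$, \eqref{arcs} yields
\[
|\widehat\sigma_{l,0}(\xi)-\widehat\sigma_{l,h}(\xi)|\lesssim N^{-1/2}\sum_{q\leq N}q^{1-n/2}\int_\R\frac{|v|\,dv}{(1+|v|)^{n/2}}+\sum_{q>N}q^{1-n/2}\lesssim N^{-1/2}.
\]
Averaging over $h$ finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{nu}]
Reducing fractions, we have
\[
w_j(x)=\sum_{a=1}^{Q_j}e(a|x|^2/Q_j)=\sum_{q\mid Q_j}\sum_{a\in U_q}e(a|x|^2/q).
\]
The terms with $q<N_{j-1}$ also occur in $w_{j-1}$, and they cancel in $w_j-w_{j-1}$. Each surviving term contributes to $\widehat\nu_j(\xi)$ a product of $n$ sums of the kind in Lemma \ref{sums}(i). Hence
\[
\|\widehat\nu_j\|_\infty\lesssim\sum_{q\geq N_{j-1}}q^{1-n/2}(\log2q)^n\lesssim N_{j-1}^{-1/4}.
\]
The same estimate, summed over all $q$, gives $\|\mu_j\|_{\ell^1}=\widehat\mu_j(0)\lesssim1$. Finally, $\nu_1=\mu_1$, and for $j\geq2$ periodicity gives $\|\nu_j\|_{\ell^1}\leq\|\mu_j\|_{\ell^1}+\|\mu_{j-1}\|_{\ell^1}\lesssim1$.
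\end{proof}

This completes the proof of Theorem \ref{thm1}.

\section{Further remarks}

We have not treated the forms of higher degree mentioned at the end of \cite{Cook}, nor the refinements in \cite{BCSS,BSS,LLLS}. However, the argument applies to any sequences $\la_l$ and $Q_l=N_l!$ satisfying \eqref{seq}, and this is enough to recover the extension in \cite[Theorem 1.2]{KLM}.

\begin{thm}[Kesler, Lacey and Mena]\label{thm2}
Let $n\geq5$, and let $m_k$ be strictly increasing positive integers with $\log m_k/\log k\to\infty$. Then $\sup_k|A_{m_k!}f|$ is bounded on $\ell^p(\Z^n)$ for every $p>1$.
\end{thm}

\begin{proof}
Discarding finitely many terms, assume $m_k\geq7$. Let $N_k$ be the largest integer $N$ with $N(N!)^2\leq m_k!$, and put $Q_k=N_k!$. Then $N_k$ is non-decreasing and $\lfloor m_k/2\rfloor\leq N_k\leq m_k$. In particular $Q_k\mid m_k!$, and $\sum_kN_k^{-\delta}<\infty$ for all $\delta>0$. By maximality,
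\[
Q_{k+4}^2\geq\frac{m_{k+4}!}{(m_{k+4}+1)^3}\geq(m_{k+4}-4)!\geq m_k!.
\]
So each of the four subsequences obtained by fixing $k$ modulo $4$ satisfies \eqref{seq}.
\end{proof}

The 2018 preprint of \cite{Cook} suggests that the conclusion might persist for $\la_l=l!$. It does not, as one sees with periodic test functions of the kind used in the counterexamples of \cite{CH,LLLS}. Let $q$ be an odd prime and regard $f=\one_{q\Z^n}$ as a function on $(\Z/q\Z)^n$. There $A_\la f$ has sum one and is supported on the quadric $|y|^2\equiv\la$, which has at most $2q^{n-1}$ points. H\"older's inequality gives $\sum_y(A_\la f(y))^p\geq(2q^{n-1})^{1-p}$.

Every $l$ with $2\leq l<q$ equals $l!/(l-1)!$, so the numbers $1!,\dots,(q-1)!$ occupy at least $\sqrt{q-2}$ residue classes modulo $q$. Different classes give disjoint quadrics. Truncating $f$ to large cubes, we find that the $p$-th power of the norm of $f\mapsto\sup_l|A_{l!}f|$ on $\ell^p(\Z^n)$ is at least $\sqrt{q-2}\,(2q^{n-1})^{1-p}$. Letting $q\to\infty$ shows that this operator is unbounded for $1\leq p<1+\frac{1}{2(n-1)}$.

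\end{document}
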